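# A short physical-space proof of the Looi–Sussman asymptotics for the Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Looi and Sussman proved that Schrödinger waves with Schwartz data on an asymptotically conic 3-manifold have complete, compatible expansions in all large-time, large-radius regimes. We give a short proof that uses no resolvent expansion and no stationary phase. Three commutators give conormal regularity. One elliptic estimate and one energy estimate, applied alternately, then give all the expansions.

## 1. Statement and previous work

Let $X$ be a compact connected 3-manifold with boundary $Y$ and boundary defining function $\rho=1/r$. Let $\mathcal V_b$ be the vector fields tangent to $Y$, and $\mathcal V_{sc}=\rho\mathcal V_b$. Over $C^\infty(X)$ they generate $\mathrm{Diff}_b$ and $\mathrm{Diff}_{sc}$. Write $\mathcal S$ for the Schwartz space.

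On a collar $\{r\ge r_0\}$, the metric $g$ is $dr^2+r^2g_Y$ plus $\rho^2$ times a smooth scattering tensor. Let
$$P=\Delta_g+iA\cdot\nabla+\tfrac i2\nabla\cdot A+V,\qquad A\in\rho^2\mathcal V_{sc},\quad V\in\rho^3C^\infty(X),$$
with $A,V$ real and $\Delta_g\ge0$. Put $R(\lambda)=(P-\lambda)^{-1}$. The hypotheses are those of [LS].

**(I)** $P$ has no nonzero conormal null solution of size $O(1/r)$.

**(II)** The high-energy estimates of [H, Def. 2.9] hold. We use only their case of regularity $1$ and weight $-1$. For some $m$, all large $E$ and all $F\in\mathcal S$, it gives
$$\|r^{-1}R(E-i0)F\|_{L^2}\le CE^m\|rF\|_{H^1}.$$

Put
$$s=1/t,\qquad y=r/t,\qquad z=r^2/t,\qquad \tau=1/z.$$
The compactification $M$ is obtained from $[0,\infty]_t\times X$ by blowing up $\{\infty\}\times Y$, and then the corner where the new face meets the lift of $\{\infty\}\times X$. Its five faces meet as follows.

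| Corner | Respective defining functions |
|---|---|
| $\Sigma\cap\mathrm{nf}$ | $t,\ \rho$ |
| $\mathrm{nf}\cap\mathrm{dilF}$ | $1/y,\ s$ |
| $\mathrm{dilF}\cap\mathrm{parF}$ | $\tau,\ y$ |
| $\mathrm{parF}\cap\mathrm{kf}$ | $\rho,\ z$ |

Write the eigenvalues of $\Delta_Y$ as $\ell(\ell+1)$ with $\ell\ge0$, and let $\omega_\ell$ denote any corresponding eigenfunction. Let $\Gamma\subset\mathbb R$ be the additive group generated by $1$ and these $\ell$. For the unit sphere, $\Gamma=\mathbb Z$. Let $\phi_n$ be the orthonormal bound states, with $P\phi_n=-E_n\phi_n$.

**Theorem.** Let $f\in\mathcal S$, $u=e^{itP}f$ and $\epsilon_0>0$. Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. Define $u_{\rm phg}$ by
$$u=e^{-i(1-\chi(t))r^2/4t}\frac{u_{\rm phg}}{(t+i\epsilon_0)^{3/2}}+\sum_ne^{-iE_nt}\langle\phi_n,f\rangle\phi_n .$$

**(a)** $u_{\rm phg}$ is polyhomogeneous on $M$. It is smooth at $\Sigma$ and dilF and vanishes to infinite order at nf. Its exponents lie in $\frac12\Gamma$ at kf and in $\Gamma$ at parF. In particular, $u$ is of exponential-polyhomogeneous type on $M$.

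**(b)** Put $c_0=-\sqrt{\pi i}/(2\pi i)$ and
$$w_0=c_0\,rP^{-1}f,\qquad w_1=-c_0P^{-1}\big(r+[P,r]P^{-1}\big)f .$$
These are polyhomogeneous, $w_1|_Y=0$, and $w_0|_Y$ is locally constant. The difference
$$u_{\rm phg}-\chi(r/t)w_0-\chi(r^2/t)w_1\tag{1}$$
has only positive exponents at kf and parF. If $Y$ is connected, then $w_0|_Y=c_0|Y|^{-1}\langle u^{(0)},f\rangle$, where $u^{(0)}$ is the polyhomogeneous null solution of $P$ with boundary value $1$.

**(c)** Suppose $\Gamma=\mathbb Z$, and write $(a,0)$ for $(a+\mathbb N)\times\{0\}$. There are index sets $\mathcal E\subset\frac12\mathbb N^{\ge2}\times\mathbb N$ and $\mathcal F\subset\mathbb N^{\ge1}\times\mathbb N$ such that the index sets at kf, parF and dilF are

- $(0,0)\cup(\frac12,0)\cup\mathcal E$, $\ (0,0)\cup\mathcal F$, $\ (0,0)$ for $u_{\rm phg}$;
- $(\frac12,0)\cup\mathcal E$, $\ \mathcal F$, $\ (0,0)\cup\mathcal F$ for (1).

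Part (a) contains the main theorem of [LS], and (b), (c) give its refined form. In [LS], (c) is stated for every $Y$. Some restriction on $Y$ is necessary, as we show at the end of §7.

**Previous work.** Jensen and Kato [JK] obtained expansions in weighted spaces. Gell-Redman, Gomes and Hassell [GGH] treat coefficients that become constant at large times. Oh, Pasqualotto and Tang [OPT] obtain the leading term by physical-space methods, for much more general coefficients on $\mathbb R^3$.

The only proof of the complete expansion known to me is that of [LS]. It starts from Sussman's complete low-energy resolvent expansion [S], which builds on Hintz [H] and on Vasy's second-microlocal estimates [V2]. It then analyzes Stone's formula in three energy ranges, for two signs, at each of four corners. A further argument removes a non-oscillatory term.

**What is new.** The contribution is the proof. It dispenses with both the low-energy theory just cited and the oscillatory integral analysis. Beyond (I) and (II), it uses only the classical facts in §2.

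Several ideas are borrowed. The operator $K$ below generates the pseudoconformal symmetry [GV], and versions of it serve as commutators in [RT] and [OPT]. Proving conormality first and then using model operators is Melrose's method [M1], applied to waves in [BVW]. Alternating between two faces parallels the spectral algorithm of [H] and [S].

## 2. Classical facts

On the collar put $D=r\partial_r$ and $N=\Delta_Y-D(D+1)$, so that $P_0=r^{-2}N$ is the conic Laplacian. The assumptions on the coefficients give
$$P-P_0\in r^{-4}\mathrm{Diff}_b^2+r^{-3}\mathrm{Diff}_b^1\subset r^{-2}\mathrm{Diff}^2_{sc}.\tag{2}$$
Fix a cutoff $\eta(r)$, supported in $r>r_0$ and equal to $1$ for large $r$.

**(F1)** $P$ is self-adjoint. Its negative spectral subspace is a finite-dimensional subspace of $\mathcal S$. Let $\Pi$ project onto the orthogonal complement. For $f\in\mathcal S$ we have $e^{itP}f\in C^\infty(\mathbb R;\mathcal S)$ and $\|r^ke^{itP}f\|_{H^m}\lesssim\langle t\rangle^k$. This bound follows by induction from $[P,r^k]\in r^{k-1}\mathrm{Diff}_{sc}^1$.

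**(F2)** (Limiting absorption at positive energy [M2]; see also [V1].) There are no positive eigenvalues. The operator $r^{-1}R(\lambda)r^{-1}$ extends strongly continuously from $\operatorname{Im}\lambda<0$ to $(0,\infty)$.

The other two facts are elliptic theory on a cylinder [M1, Ch. 5]. Consider either end $\varrho=r^{\pm1}\to0$ of the cone. Say that $w$ has *order* $\gamma$ if all its b-derivatives are $O(\varrho^{\gamma-\epsilon})$ for every $\epsilon>0$.

**(F3)** If $w$ has some order and $Nw$ has order $\gamma$, then $w$ is a finite sum of terms $r^\ell\omega_\ell$ and $r^{-1-\ell}\omega_\ell$, plus a function of order $\gamma$. Also, $N$ maps $\varrho^\mu C^\infty(Y)[\log\varrho]$ onto itself, and solving costs at most one logarithm.

Iterating gives the following consequence. Let $Q$ be a matrix of b-operators with smooth coefficients. If a vector $w$ has some order and $Nw+\varrho Qw$ is polyhomogeneous with exponents in $\Gamma$, then so is $w$.

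**(F4)** With $L^2_b=L^2(r^{-3}dg)$, the map $r^2P:\rho^\gamma H_b^{k+2}\to\rho^\gamma H_b^k$ is invertible for $0<\gamma<1$.

Indeed, it is Fredholm because $\gamma$ is not an indicial root. It is injective by (F3) and (I). Its cokernel is its kernel at weight $1-\gamma$. This defines $P^{-1}$.

It follows that the null solutions of order $0$ are exactly
$$\psi_c=\eta c-P^{-1}P(\eta c),$$
with $c$ locally constant on $Y$. They are polyhomogeneous, and $\psi_c-c$ has order $1$.

## 3. Local decay

Estimates of the following kind, and the Morawetz-type multiplier used, are well known; compare [BPST] and [RT]. We include a proof.

**Lemma 1.** Let $U\in C^\infty(\mathbb R;\mathcal S)$ vanish for $t\le1$. If $F=(P+i\partial_t)U$ has compact support in $t$, then, for a fixed $m$,
$$\|r^{-1}\Pi U\|_{L^2(dt\,dg)}\le C\|rF\|_{H^m(dt\,dg)}.$$

*Proof.* We first claim that, for $U\in\mathcal S$ and small $|\lambda|$,
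$$\|r^{-1}U\|\le C\|r(P-\lambda)U\|.\tag{3}$$

Consider $P_0$ first, with $U$ supported inside the collar. Write $\lambda=\sigma^2$ with $\operatorname{Im}\sigma\ge0$. Put $w=rU$ and $\xi=\partial_rw-i\sigma w$. Then
$$G:=r(P_0-\lambda)U=-\partial_r\xi-i\sigma\xi+r^{-2}\Delta_Yw .$$
Integrating by parts in $L^2(dr\,dg_Y)$ and dropping nonnegative terms gives
$$\operatorname{Re}\langle r\xi,G\rangle\ge\tfrac12\|\xi\|^2,\qquad \operatorname{Re}\langle w/r,\xi\rangle\ge\tfrac12\|w/r\|^2 .$$
Hence $\|w/r\|\le4\|rG\|$, which is (3) for $P_0$.

If (3) fails for $P$, there are $\lambda_n\to0$ and $U_n=rW_n$ with $\|W_n\|=1$ and $r(P-\lambda_n)U_n\to0$. Then $r^{-1}PrW_n\to0$, and $r^{-1}Pr\in\Delta_g+\rho\,\mathrm{Diff}^1_{sc}$. So $W_n$ is bounded in $H^2$.

Any weak limit $W$ gives a null solution $rW\in\rho^{1/2}L_b^2$, which vanishes by (F4). By Rellich's lemma, $\rho W_n\to0$ in $H^1$, and so $\Delta_gW_n\to0$. Integration by parts and Bochner's formula give $\nabla W_n,\nabla^2W_n\to0$. By (2), $r(P_0-\lambda_n)\eta U_n\to0$. Hence $\eta W_n\to0$, and therefore $W_n\to0$. This contradiction proves (3).

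For $\operatorname{Im}\lambda<0$, the Fourier–Laplace transform of $\Pi U$ is $R(\lambda)\Pi\hat F(\lambda)$. By (3), (F1) and (F2), $r^{-1}R(\lambda)\Pi r^{-1}$ is locally bounded up to the real axis and has strong limits away from $0$. So the Fourier transform of $\Pi U$ is $R(E-i0)\Pi\hat F(E)$. Now apply (II) and Plancherel. ∎

## 4. Conormality

Extend $D$ to a real vector field on $X$, and $N$ to an elliptic operator. Put
$$S=t\partial_t+D,\qquad T=2t\partial_t+D,\qquad K=tS,\qquad \Omega=N+D(D+1).$$
Let $\Phi=t^{-3/2}e^{-iz/4}$. Direct computation gives
$$\mathcal L:=\Phi^{-1}r^2(P+i\partial_t)\Phi=r^2P+izS+yQ+y^2q,\tag{4}$$
where, by (2),
$$Q=-\tfrac i4r\big([P,r^2]+4D+6\big)\in\mathrm{Diff}^1_{sc},\qquad q=\tfrac14r^2(|dr|_g^2-1)\in C^\infty(X).$$

The conic model of $\mathcal L$ is $\mathcal L_0=N+izS$. In the coordinates $(s,y,\theta)$ on the collar, $D=y\partial_y$ and
$$\mathcal L_0=N-iy^2\partial_s,\qquad T=-2s\partial_s-y\partial_y,\qquad K=-\partial_s,\qquad\Omega=\Delta_Y .\tag{5}$$
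Thus **$T$, $K$ and $\Omega$ commute with $\mathcal L_0$** there.

Let $\vartheta(t)$ be smooth, zero for $t\le1$ and one for $t\ge2$. We study
$$v=\vartheta\,\Phi^{-1}\Pi u .$$
The function $\mathcal Lv$ is Schwartz and supported in $1\le t\le2$.

Let $\mathfrak B^k$ be the operators of order at most $k$ generated by $t\partial_t$ and $\mathrm{Diff}_b$, and let $\mathfrak B=\bigcup_k\mathfrak B^k$.

**Proposition 2.** For all $B\in\mathfrak B$, $n\in\mathbb N$ and $\epsilon>0$,
$$|Bv|\lesssim t^{1+\epsilon}r^{-1/2}\langle y\rangle^{-n}.\tag{6}$$

*Proof.* Measure growth by
$$\operatorname{gr}w=\inf\{a:\ t^{-a}r^{-1}w\in L^2(dt\,dg)\}.$$
Let $\mathfrak D$ be the algebra generated by $\mathrm{Diff}_{sc}$, $\partial_t$ and $y$. It contains $1/t=\rho y$, and
$$\mathfrak B^1\subset t\mathfrak D=\mathfrak Dt,\qquad[t,\mathfrak D]\subset\mathfrak D,\qquad[\mathfrak B^1,\mathfrak D]\subset\mathfrak D.\tag{7}$$
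Let $\mathcal T$ consist of those $w\in C^\infty(\mathbb R;\mathcal S)$ that vanish for $t\le1$ and for which $\operatorname{gr}$ is bounded above on $\mathfrak Dw$. This class is preserved by $\mathfrak D$, $\mathfrak B$, powers of $t$, and $\Phi^{\pm1}$. By (F1), $v\in\mathcal T$.

*Step 1: convexity.* Take either the family $\mathcal V_{sc}\cup\{\partial_t,y\}$ or the family $\mathcal V_b\cup\{t\partial_t\}$. For the measure $t^{-2a}r^{-2}dt\,dg$ on $t\ge1$, each real member $Z$ has adjoint $\pm Z$ plus a bounded function. Integration by parts and Cauchy–Schwarz give
$$2\operatorname{gr}Zw\le\operatorname{gr}w+\max(\operatorname{gr}Zw,\operatorname{gr}Z^2w).$$
So $\sup\{\operatorname{gr}Z_1\cdots Z_jw:\ j\le k\}$ is convex and nondecreasing in $k$. For the first family and $w\in\mathcal T$, it is bounded above, hence constant. Thus **operators in $\mathfrak D$ do not increase growth** on $\mathcal T$.

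Now let $w\in\mathcal T$. Apply Lemma 1 to the forward solution whose source is that of $\Phi w$, smoothly cut off to $t\le2^{j+1}$. This solution agrees with $\Phi w$ for $t\le2^j$. The derivatives in Lemma 1 belong to $\mathfrak D$, so summing over $j$ gives
$$\operatorname{gr}(\Phi^{-1}\Pi\Phi w)\le\max(\tfrac32,\operatorname{gr}\mathcal Lw).\tag{8}$$

*Step 2: commutation.* Let
$$a_k=\max\Big(\tfrac32,\ \sup_{B\in\mathfrak B^k}\operatorname{gr}Bv\Big).$$
This sequence is finite and convex, and $a_0=\frac32$ by (8). We claim that $a_k\le a_{k-1}$ for even $k\ge2$.

By (2) and (4), $\mathcal L-\eta\mathcal L_0\in\mathfrak D$. Also $(D\eta)\mathcal L_0\in\mathfrak D$. Hence (5) and (7) give
$$[\mathcal L,T]\in\mathfrak D,\qquad[\mathcal L,K]\in t\mathfrak D,\qquad[\mathcal L,\Omega]\in\mathfrak D\mathfrak B^1 .$$
So $[\mathcal L,T^k]$, $t^{-k}[\mathcal L,K^k]$ and $[\mathcal L,\Omega^{k/2}]$ lie in $\mathfrak D\mathfrak B^{k-1}$. Apply (8) to $T^kv$, $K^kv$ and $\Omega^{k/2}v$. We obtain $\operatorname{gr}(\Phi^{-1}\Pi\Phi Bv)\le a_{k-1}$ when $B$ is any of
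$$T^k,\qquad t^{-k}K^k=S(S+1)\cdots(S+k-1),\qquad\Omega^{k/2}.\tag{9}$$

The same bound holds with $1-\Pi$ in place of $\Pi$. Indeed, each such $B$ is a constant multiple of $\Phi^{-1}(t\partial_t)^k\Phi$ modulo $r^k\mathfrak D\mathfrak B^{k-1}$. The projection $1-\Pi$ annihilates $(t\partial_t)^k\Phi v$, and it absorbs powers of $r$ because the $\phi_n$ are Schwartz.

The principal symbols of the operators (9) have no common nonzero b-covector as a zero. So they form a uniformly elliptic system on unit boxes in $(\log t,\log r,\theta)$, and in $(\log t,x)$ over the compact part of $X^\circ$. Summing the local elliptic estimates with weights proves the claim.

A convex nondecreasing sequence with $a_k=a_{k-1}$ for all even $k\ge 2$ is constant. Hence $\operatorname{gr}(y^nBv)\le\frac32$ for all $n$ and $B$. The boxes have volume comparable to $tr^3$, so Sobolev embedding gives (6). ∎

**The faces dilF and nf.** In the coordinates $(\tau,y,\theta)$ we have $zS=-\partial_\tau$, $T=-y\partial_y$ and $\rho=\tau y$. For $\tau\le r_0^{-2}$, equation (4) therefore says that $\partial_\tau v\in\mathfrak B[y]v$ modulo a Schwartz function. Moreover $[\partial_\tau,\mathfrak B]\subset\mathfrak B\partial_\tau+y\mathfrak B$.

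By induction, every $\partial_\tau^kBv$ satisfies (6), whose right side equals $\tau^{-1/2-\epsilon}y^{-3/2-2\epsilon}\langle y\rangle^{-n}$. One integration in $\tau$ gives
$$|\partial_\tau^kBv|\lesssim y^{-3/2-\epsilon}\langle y\rangle^{-n}.\tag{10}$$
So $v$ is smooth at dilF and vanishes to infinite order at nf.

## 5. Two model estimates

It remains to work near $\mathrm{kf}\cup\mathrm{parF}=\{y=0\}$. From now on functions are germs along this set. In particular, $\mathcal Lv=0$.

The two faces have defining functions $\rho_k=z/(1+z)$ and $\rho_p=y+\rho$, and
$$y=\rho_k\rho_p,\qquad s+y^2=\rho_k\rho_p^2 .$$
Cover the region by unit boxes: as above for $z\le2$, and in $(\tau,\log y,\theta)$ for $0\le\tau\le1$. Write $e\in\mathcal A^{\alpha,\beta}$ if every $C^j$ norm of $e$ on these boxes is $O(y^{-\epsilon}\rho_k^\alpha\rho_p^\beta)$ for every $\epsilon>0$. This includes smoothness at dilF. Let $\mathcal A$ be the union of these spaces. By (6) and (10),
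$$v\in\mathcal A^{-1,-3/2}.$$

The operators $\mathcal L$, $\mathcal L_0$ and those in $\mathfrak B$ preserve $\mathcal A^{\alpha,\beta}$. By (2) and (4),
$$\mathcal L-r^2P:\mathcal A^{\alpha,\beta}\to\mathcal A^{\alpha+1,\beta},\qquad \eta\mathcal L-\mathcal L_0\eta:\mathcal A^{\alpha,\beta}\to\mathcal A^{\alpha,\beta+1}.\tag{11}$$
Also, $K=y^{-2}zS$ maps $\mathcal A^{\alpha,\beta}$ to $\mathcal A^{\alpha-1,\beta-2}$.

Within $\mathcal A$, pointwise bounds suffice:
$$e\in\mathcal A,\quad|e|\lesssim_\epsilon(1+z)^ny^{-\epsilon}\rho_k^\alpha\rho_p^\beta\ \text{ for a fixed }n\in\mathbb N\quad\Longrightarrow\quad e\in\mathcal A^{\alpha,\beta}.\tag{12}$$
To see this, apply $\|\cdot\|_{C^j}\lesssim\|\cdot\|_{C^0}^{1-j/k}\|\cdot\|_{C^k}^{j/k}$ on each box to $(1+z)^{-n}e$, with $k$ large. Then divide by $\tau^n$ near dilF. Since $e$ is smooth there, Taylor's formula shows that this costs only $n$ derivatives.

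**Lemma 3 (the face kf).** If $e\in\mathcal A^{\alpha,\beta}$ and $r^2Pe\in\mathcal A^{\beta/2,\beta}$, then $e\in\mathcal A^{\beta/2,\beta}$.

*Proof.* Let $w=\chi(z)e$, where $\chi$ has small support. Then $r^2Pw$ is $O(t^{-\beta/2+\epsilon})$ and is supported in $r\lesssim t^{1/2}$. Apply (F4) at fixed $t$ with $\gamma=\epsilon$, and use $H^2_b\subset L^\infty$. This gives $w=O(t^{-\beta/2+2\epsilon})$. Now use (12). ∎

Let $\mathcal H$ be the span of the functions $s^jy^{\ell+2k}\omega_\ell$, for $j,k\in\mathbb N$. On the collar these lie in $\mathcal A^{0,0}$. They are eigenfunctions of $T$ with eigenvalues in $\Gamma$.

**Lemma 4 (the face parF).** Let $\beta=2\alpha+\frac12$. If $e\in\mathcal A$ is supported in $\operatorname{supp}\eta$ and $\mathcal L_0e\in\mathcal A^{\alpha,\beta}$, then $e\in\mathcal H+\mathcal A^{\alpha,\beta}$ on the collar.

*Proof.* Put $\kappa=\alpha+\frac12$, so that
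$$\rho_k^\alpha\rho_p^\beta=y^{-1/2}(s+y^2)^\kappa .$$
After multiplying by a cutoff in $y$, we may assume that $e$ is supported in $r_0s\le y\le y_0$.

*Case $\kappa\le0$.* We use norms and gradients on the cone $dy^2+y^2g_Y$, whose Laplacian we call $\Delta_C$. By (5),
$$G:=y^{-2}\mathcal L_0e=\Delta_Ce-i\partial_se .$$
Thus $\partial_s\|\nabla e\|^2=2\operatorname{Re}\langle\partial_se,G\rangle$. Since $e$ vanishes for large $s$,
$$\|\nabla e(s)\|^2=2\operatorname{Re}\langle e,G\rangle(s)+2\operatorname{Re}\int_s^\infty\langle e,\partial_sG\rangle\,ds'.$$
By hypothesis $|\partial_sG|\lesssim y^{-5/2-\epsilon}s^{\kappa-1}$, so $\|y\,\partial_sG\|\lesssim s^{\kappa-1-\epsilon}$. Hardy's inequality $\|e/y\|\le2\|\nabla e\|$ now gives
$$\sup_{s'\ge s}\|\nabla e(s')\|\le8\int_s^\infty\|y\,\partial_sG\|\,ds'\lesssim s^{\kappa-\epsilon}.$$

Cauchy–Schwarz in $y$ gives $\|e(s,y,\cdot)\|_{L^2(Y)}\le y^{-1/2}\|\nabla e(s)\|$. The same argument applies to $\Delta_Ye$, so $|e|\lesssim y^{-1/2}s^{\kappa-\epsilon}$. Since $s+y^2=s(1+z)$, (12) gives $e\in\mathcal A^{\alpha,\beta}$.

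*Case $\kappa>0$.* We induct on $\lceil\kappa\rceil$. As $\partial_s$ commutes with $\mathcal L_0$, the inductive hypothesis gives
$$\partial_se\in h_1+\mathcal A^{\alpha-1,\beta-2},\qquad h_1\in\mathcal H .$$
The trace $e_0=e|_{s=0}$ has order $-\frac12$ at $y=0$, by the case $\kappa=0$. By (5), $Ne_0-iy^2h_1|_{s=0}$ has order $\beta$.

Now $N$ multiplies $y^{\ell+2k+2}\omega_\ell$ by a nonzero constant. So (F3) provides an $s$-independent $h_0\in\mathcal H$ such that $e_0-h_0$ has order $\beta$. The terms $y^{-1-\ell}\omega_\ell$ are excluded by the order $-\frac12$.

Integration from $s=0$ at fixed $y$ stays in the collar, and gives
$$\Big|e-h_0-\int_0^sh_1\,ds'\Big|\lesssim y^{\beta-\epsilon}+y^{-1/2-\epsilon}\int_0^s(s'+y^2)^{\kappa-1}ds'\lesssim y^{-1/2-\epsilon}(s+y^2)^\kappa .$$
Since $\int_0^sh_1\,ds'\in\mathcal H$, (12) finishes the proof. ∎

## 6. Proof of (a)

Let $\mathcal P\subset\mathcal A$ be the polyhomogeneous germs with exponents in $\frac12\Gamma$ at kf and in $\Gamma$ at parF. The operator $\mathcal L$ preserves $\mathcal P$.

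Near kf, take $Z=t\partial_t$ and $\varrho=z$, with coordinates $(z,x)$. Near parF, take $Z=T$ and $\varrho=\rho_p$, with coordinates $(\rho_p,z,\theta)$ and $z\in[0,\infty]$. In both cases $Z=-\varrho\partial_\varrho$. We use two elementary facts about Euler's equation.

- An element of $\mathcal P$ acquires any prescribed order at the face after applying a suitable nonzero polynomial $b(Z)$. The roots of $b$ are negatives of its exponents.
- Conversely, suppose that $e\in\mathcal A$ and $b(Z)e$ has order $\gamma$ at the face. Integration in $\varrho$ writes $e$ as a finite sum $\sum\varrho^\mu(\log\varrho)^ke_{\mu k}$, with $b(-\mu)=0$ and $\mu<\gamma$, plus a remainder of order $\gamma$. The coefficients and remainder keep the common order of $e$ and $b(Z)e$ at the other face, and remain smooth at dilF.

**Proposition 5.** Let $\beta=2\alpha+\frac12$. If $e\in\mathcal A^{\alpha,\beta}$ and $\mathcal Le\in\mathcal P$, then $e\in\mathcal P+\mathcal A^{\alpha+1/4,\beta+1/2}$.

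*Proof.* Note that $\alpha+\frac14=\beta/2$.

*Improvement at kf.* Choose $b$ with $b(t\partial_t)\mathcal Le\in\mathcal A^{\beta/2,\beta}$. Since $t\partial_t$ commutes with $r^2P$, (11) and Lemma 3 give $b(t\partial_t)e\in\mathcal A^{\beta/2,\beta}$. Hence
$$e\in\chi(z)p+\mathcal A^{\beta/2,\beta},\qquad p=\sum_{\mu<\beta/2,\ k}t^{-\mu}(\log t)^kp_{\mu k}(x),$$
where the sum is finite and the $p_{\mu k}$ are conormal.

By (11), $r^2Pp_{\mu k}$ is the coefficient of $t^{-\mu}(\log t)^k$ in $\mathcal Le$, so it is polyhomogeneous. By (F3), so is $p_{\mu k}$. Thus $\chi(z)p\in\mathcal P$. Subtracting it, we may assume $e\in\mathcal A^{\beta/2,\beta}$.

*Improvement at parF.* Choose $b$ with $b(T)\eta\mathcal Le\in\mathcal A^{\beta/2,\beta+1/2}$. Since $T$ commutes with $\mathcal L_0$, (11) and Lemma 4 give $b(T)\eta e\in\mathcal H+\mathcal A^{\beta/2,\beta+1/2}$. Add factors to $b$ to annihilate the term in $\mathcal H$. With $\zeta=z^{1/2}$, we get a finite sum
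$$p=\sum_{\mu<\beta+1/2,\ k}t^{-\mu/2}(\log t)^kp_{\mu k}(\zeta,\theta),\qquad e\in\eta p+\mathcal A^{\beta/2,\beta+1/2}.$$
Here $p$ is smooth at dilF, and the $p_{\mu k}$ are conormal at $\zeta=0$.

By (11), $\mathcal L_0p$ is an initial part of the expansion of $\mathcal Le$ at parF. In the coordinates $(t,\zeta,\theta)$,
$$\mathcal L_0=N+i\zeta^2\big(t\partial_t+\tfrac12\zeta\partial_\zeta\big).$$
So the vector $(p_{\mu k})$ solves a system of the form in (F3), and is polyhomogeneous at $\zeta=0$. Thus $\eta p\in\mathcal P$. ∎

Start from $v\in\mathcal A^{-1,-3/2}$ and $\mathcal Lv=0$, and apply Proposition 5 repeatedly to the remainder. This gives $v\in\mathcal P+\mathcal A^{n,2n}$ for every $n$. Therefore $v\in\mathcal P$.

For large $t$ we have $u_{\rm phg}=(1+i\epsilon_0s)^{3/2}v$, and $s=y\rho$ is smooth on that part of $M$. For bounded $t$, (F1) shows that $u_{\rm phg}$ is smooth with values in $\mathcal S$. Finally, the phases $E_nt$ and $(1-\chi(t))r^2/4t$ are polyhomogeneous on $M$. Together with (10), this proves (a). ∎

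The version with Schwartz forcing follows at once. By Duhamel's formula and (F1), the solution for $t\ge0$ is $e^{itP}f'$, with $f'\in\mathcal S$, plus a Schwartz function.

## 7. Leading terms

**Proof of (b).** Since $\mathcal Lv=0$, (11) lets us apply Lemmas 3 and 4 alternately to $v$ and $\eta v$. The terms in $\mathcal H\subset\mathcal A^{0,0}$ are absorbed until we reach $v\in\mathcal A^{0,0}$. One more application of Lemma 4 gives $v\in\mathcal H+\mathcal A^{0,1/2}$ on the collar.

So there are a locally constant $\Lambda$ on $Y$ and $\delta\in(0,\frac12]$ with $v-\psi_\Lambda\in\mathcal A^{0,\delta}$. By (4) and $S\Lambda=0$,
$$r^2P(v-\psi_\Lambda)=-(izS+yQ+y^2q)v\in\mathcal A^{1,\delta}.$$
Lemma 3 now gives
$$v-\psi_\Lambda\in\mathcal A^{\delta/2,\delta}.\tag{13}$$

We identify $\Lambda$ by a conservation law. A polynomially bounded null solution $\psi$ is orthogonal to the $\phi_n$, and $\langle\psi,u(t)\rangle$ is constant. Hence, for $t\ge2$,
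$$\langle\psi,f\rangle=t^{-3/2}\int_Xe^{-ir^2/4t}\,\overline\psi\,v\,dg.\tag{14}$$

Take $\psi=\psi_c$ and substitute $r=t^{1/2}\zeta$. The part cut off by $1-\eta$ is $O(t^{-3/2})$. By (10) and (13), the remaining amplitude and its $\zeta\partial_\zeta$-derivatives are bounded, and converge pointwise to $\bar c\Lambda$ and its derivatives. Two integrations by parts at large $\zeta$ permit dominated convergence. Therefore
$$\langle\psi_c,f\rangle=\int_0^\infty e^{-i\zeta^2/4}\zeta^2d\zeta\int_Y\bar c\Lambda=2\sqrt\pi\,e^{-3\pi i/4}\int_Y\bar c\Lambda=c_0^{-1}\int_Y\bar c\Lambda .$$

By (F3) and (F4), $rP^{-1}f$ is polyhomogeneous with a locally constant boundary value $a$. Green's formula gives $\langle\psi_c,f\rangle=\int_Y\bar ca$. Hence $\Lambda=c_0a=w_0|_Y$. Taking $c=1$ gives the formula for connected $Y$.

Finally, $w_1=-P^{-1}Pw_0$ is polyhomogeneous of positive order, so $w_0+w_1=\psi_\Lambda$. The function $(1-\chi(z))w_1$ vanishes near kf and has positive order at parF. Thus (13) proves (b). ∎

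**Proof of (c).** Now $\Gamma=\mathbb Z$, so (a) and (13) give $e:=v-\psi_\Lambda\in\mathcal A^{1/2,1}$. We include the positive exponents of $w_0$ in $\mathcal F$, which accounts for (1) at dilF. It remains only to exclude logarithms at exponent $\frac12$ at kf.

By (11), the coefficients at that exponent are null solutions of order $0$. So these terms of $e$ have the form
$$t^{-1/2}\sum_k(\log t)^k\psi_{d_k}.$$
Put $w=K^2(T+1)\eta e\in\mathcal P\cap\mathcal A^{-3/2,-3}$. Then
$$\mathcal L_0w=K^2(T+1)\mathcal L_0\eta v-\mathcal L_0\,t^2D(D+1)^2\eta\psi_\Lambda .$$
Both terms lie in $\mathcal A^{-2,-2}$:

- Modulo $\mathcal A^{0,2}$, $\mathcal L_0\eta v$ equals $(\mathcal L_0\eta-\eta\mathcal L)\Lambda$. This is smooth and vanishes at parF, so $T+1$ maps it into $\mathcal A^{0,2}$.
- By (F3), $\psi_\Lambda=\Lambda+r^{-1}(b_0(\theta)+b_1(\theta)\log r)$ modulo order $2$. The operator $D(D+1)^2$ annihilates these terms.

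Since $\mathcal L_0w$ is polyhomogeneous, its orders at the two faces combine, and $\mathcal L_0w\in\mathcal A^{-3/2,-2}$. Lemma 4 gives $w\in\mathcal A^{-3/2,-5/2}$. So the coefficients of $t^{3/2}(\log t)^k$ in $w$ have order $\frac12$ and vanish at $Y$. This says that
$$K^2(T+1)\sum_kd_k\,t^{-1/2}(\log t)^k=0 .$$
As $K^2$ is injective on $t^{-1/2}\mathbb C[\log t]$, we get $d_k=0$ for $k\ge1$. ∎

**Why (c) needs a hypothesis.** Fractional exponents on the spectral side are noted in [S]. They also occur here. Suppose that some $\ell$ lies in $(0,1)$. An example is $P=\Delta_g$ for a nontrapping warped product on $\mathbb R^3$ whose boundary is the sphere of radius $2$, where $\ell=(\sqrt3-1)/2$.

By (F4), there is a null solution $\psi$ equal to $r^\ell\omega_\ell$ modulo order $1-\ell$. If all exponents of $v$ at parF were integers, then $v-\Lambda\in\mathcal A^{0,1}$. Since $\int_Y\overline{\omega_\ell}\Lambda=0$, the same substitution and integrations by parts would bound (14) by $O(t^{(\ell-1)/2+\epsilon})$. So integer exponents are impossible whenever $\langle\psi,f\rangle\ne0$.
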